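\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\cA}{\mathcal A}
\newcommand{\Zf}{\mathcal Z_q^f}
\newcommand{\Gf}{\mathcal G^f}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\para}[2]{\bigskip\noindent #1. {\bf #2.}}

\title{Formal Multiple $q$-Zeta Values with Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Formal multiple $q$-zeta values are symbols indexed by non-negative integers and subject only to the stuffle product and to duality. The formal version of a conjecture of Bachmann, studied by Brindle, predicts that they are spanned by the symbols whose indices are all positive. We disprove it by an explicit symbol of weight $18$ and depth four. More generally, for every $n$, exponentially many symbols of each large weight are algebraically independent over the algebra generated by the symbols with at most $n$ zeros. The same holds for formal multiple Eisenstein series.
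\end{abstract}

\section{Introduction}

\noindent 1.1. {\bf Multiple $q$-zeta values.}
Let $\fh$ be the $\Q$-vector space with basis the words in the letters $u_0,u_1,u_2,\dots$ which do not begin with $u_0$, including the empty word $1$. The multiple $q$-zeta values of Schlesinger and Zudilin are the series
\[
\zeta_q(u_{k_1}\cdots u_{k_r})=\sum_{n_1>\dots>n_r>0}\ \prod_{i=1}^r\left(\frac{q^{n_i}}{1-q^{n_i}}\right)^{k_i}\in\Q[[q]].
\]
The letters $u_0$ of a word are its \emph{zeros}, and the number of its other letters is its \emph{depth}. Its \emph{weight} is the sum of the indices plus the number of zeros.

The map $\zeta_q$ is a homomorphism for the \emph{stuffle product}, which has unit $1$ and is defined by
\begin{equation}\label{eq:stuffle}
u_av*u_bw=u_a(v*u_bw)+u_b(u_av*w)+u_{a+b}(v*w).
\end{equation}
It is also invariant under \emph{duality} \cite{Tak,Zh}, the involution given for $k_i\ge1$ by
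\begin{equation}\label{eq:tau}
\tau(u_{k_1}u_0^{m_1}\cdots u_{k_d}u_0^{m_d})=u_{m_d+1}u_0^{k_d-1}\cdots u_{m_1+1}u_0^{k_1-1}.
\end{equation}

\para{1.2}{Formal multiple $q$-zeta values}
The algebra $\Zf$ of \emph{formal multiple $q$-zeta values} is the quotient of $(\fh,*)$ by the ideal generated by all $w-\tau w$. It has a weight-graded counterpart. Define a product $\circ$ by the recursion \eqref{eq:stuffle}, keeping the third term only when $a,b\ge1$, and let $\Gf$ be the quotient of $(\fh,\circ)$ by the ideal generated by all $w-\tau w$. This is Burmester's presentation \cite{Bu} of the algebra of \emph{formal multiple Eisenstein series} of Bachmann and van Ittersum \cite{BI}.

Bachmann \cite{Ba} conjectured that zeros are never needed to span the multiple $q$-zeta values. For the $q$-series themselves this was proved by Hirose, Maesaka and Watanabe \cite{HMW}. The formal version asks for more, namely that the stuffle product and duality suffice to remove the zeros.

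\begin{conj}
The algebra $\Zf$ is spanned by the words without zeros.
\end{conj}

The closest earlier work is that of Brindle \cite{Bri}, who studies the conjecture in this form and proves it for words subject to bounds on the number of zeros and on the depth.

\para{1.3}{The main result}
Let $\cA$ be either $\Zf$ or $\Gf$, and let $\cA_n$ be the subalgebra generated by the words with at most $n$ zeros. Thus $\cA_0$ is the linear span of the words without zeros. Let $\rho=1.3247\dots$ be the real root of $\rho^3=\rho+1$.

\begin{mthm}\leavevmode
\begin{enumerate}
\item The word $u_1u_0^6u_7u_1u_2u_0$ is transcendental over $\cA_0$. In particular, the conjecture is false.
\item As $k\to\infty$ through even integers, there are at least $(1+o(1))k^3/864$ words of weight $k$ and depth four which are algebraically independent over $\cA_0$.
\item Let $n\ge0$ and $1<C<\rho$. For all large $k$, there are at least $C^k$ words of weight $k$ which are algebraically independent over $\cA_n$.
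\end{enumerate}
\end{mthm}

Together with \cite{HMW}, the proof also shows that the kernel of $\zeta_q:\Zf\to\Q[[q]]$ is not a finitely generated ideal (Corollary \ref{cor:ideal}).

We construct derivations of $\cA$ which vanish on $\cA_n$. An element $\psi$ of depth at least two in the Grothendieck--Teichm\"uller Lie algebra gives two commuting operators $L_\psi$ and $R_\psi$ on the dual of $\fh$. Each is compatible with the product $\circ$, and duality exchanges them. A third operator $\delta$ is compatible with both $\circ$ and duality. Hence $[L_\psi,[R_\psi,\delta]]$ defines a derivation of $\Gf$. It vanishes on words with few zeros because $L_\psi$ always creates zeros. We show that it is non-zero by computing some of its coefficients, and we transfer it to $\Zf$ with an associator.

Several ingredients have precedents. The compatibility of $R_\psi$ with the product rests on a theorem of Racinet \cite{Ra}. The sum $L_\psi+R_\psi$ corresponds to Burmester's embedding of the double shuffle Lie algebra into its $q$-analogue \cite{Bu}. Bachmann and Kawamura \cite{BK} treat duality as an automorphism of a larger Lie algebra, in the framework of \'Ecalle's dimorphy. The operator $\delta$ is modelled on the derivation of weight $-2$ in \cite{BI}, and the transfer is modelled on the construction of combinatorial multiple Eisenstein series \cite{BB}.

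\para{1.4}{Plan of the paper}
Section \ref{sec:prelim} fixes notation and states all the results quoted in the proof of the Main Theorem. Section \ref{sec:comp} compares the two products. The derivations are constructed in Section \ref{sec:der}, where the Main Theorem is proved. A lemma on leading terms is deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

\noindent 2.1. {\bf Words in three letters.}
We grade $F=\Q\langle x,y,z\rangle$ by the length of words. A hat denotes completion for this degree, and $(f\,|\,w)$ is the coefficient of a word $w$ in $f$. Let $\tau$ be the anti-automorphism of $F$ which fixes $y$ and exchanges $x$ and $z$. We also write $\bar f=\tau f$.

Let $N\subset F$ be spanned by the words with no factor $xz$. These are the words
\begin{equation}\label{eq:gaps}
g_0\,y\,g_1\,y\cdots y\,g_d,\qquad g_i=z^{m_i}x^{n_i},
\end{equation}
and we call $g_i$ the $i$-th \emph{gap}. Put
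\[
M=N/(zN+Nx).
\]
We identify $M$ with the span of the words \eqref{eq:gaps} which neither begin with $z$ nor end with $x$, and write $\pi:N\to M$ for the projection. The substitution
\begin{equation}\label{eq:dict}
u_0=z,\qquad u_k=y_k:=x^{k-1}y\quad(k\ge1)
\end{equation}
is a bijection between the bases of $\fh$ and $M$. Weight, depth and number of zeros become degree, number of $y$'s and number of $z$'s, and \eqref{eq:tau} becomes the map induced by $\tau$. We use these bases to identify $\widehat M$ with the dual of $\fh$.

\para{2.2}{Two coproducts}
The words in $N$ which do not end with $x$ span the free algebra $H=\Q\langle z,y_1,y_2,\dots\rangle$. We have $N=H\oplus Nx$ and $M=H/zH$. Define algebra homomorphisms $\Delta,\Delta_q:H\to H\otimes H$ as follows. For $\Delta$, the letter $z$ is primitive and the series $Y(t)$ below is group-like. For $\Delta_q$, the series $U(t)$ is group-like:
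\[
Y(t)=1+\sum_{k\ge1}y_kt^k,\qquad U(t)=1+z+\sum_{k\ge1}y_kt^k.
\]
Both coproducts descend to $M$ and extend to the completions. On $\widehat M$ they are the transposes of $\circ$ and $*$, respectively. Unless we say otherwise, ``primitive'', ``group-like'' and ``coderivation'' refer to $\Delta$. The restriction of $\Delta$ to $W=\Q\langle y_1,y_2,\dots\rangle$ is the usual harmonic coproduct. Note that $y=y_1$ and $y_2-\frac12y^2$ are primitive.

We use two standard facts. A derivation $D$ of $H$ is a coderivation as soon as $\Delta D=(D\otimes1+1\otimes D)\Delta$ holds on generators. Left or right multiplication by a primitive element is a coderivation.

\para{2.3}{The Grothendieck--Teichm\"uller Lie algebra}
Put $e_0=x$ and $e_1=-y$. The \emph{depth} of a non-zero Lie polynomial $\psi$ in $x,y$ is the least number of $y$'s in its words. Its \emph{leading part} $\psi^\flat$ is the sum of the terms with this number of $y$'s. Let $\partial_\psi$ be the derivation of $F$ with
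\[
\partial_\psi x=[\psi,x],\qquad\partial_\psi y=\partial_\psi z=0,
\]
and define
\begin{equation}\label{eq:R}
R_\psi(w)=\partial_\psi w+w\psi.
\end{equation}
The Ihara bracket is $\{\psi,\varphi\}=R_\psi\varphi-R_\varphi\psi$. Its depth is at least the sum of the depths of $\psi$ and $\varphi$.

We need the following facts about the graded Lie algebra $\grt$. By an \emph{associator} we mean a Drinfel'd associator with rational coefficients and parameter $1$. It is the exponential of a Lie series $\frac1{24}[e_0,e_1]+\cdots$.

\begin{thm}\label{thm:grt}\leavevmode
\begin{enumerate}
\item {\rm(Drinfel'd \cite{Dr})} The elements of $\grt$ are Lie polynomials which satisfy $\psi(e_0,e_1)=-\psi(e_1,e_0)$. Associators exist. If $\Phi$ is an associator, then so is $\exp(sR_\psi)\Phi$ for all $\psi\in\grt$ and $s\in\Q$.
\item {\rm(Brown \cite{Br})} There are homogeneous elements $\sigma_3,\sigma_5,\dots\in\grt$, with $\sigma_k^\flat=\ad(e_0)^{k-1}e_1$, which generate a free Lie algebra for the Ihara bracket.
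\item {\rm(Ihara--Takao \cite{Ih})} For even $k$, the parts with exactly two $y$'s of the brackets $\{\sigma_a,\sigma_b\}$, $a+b=k$, span a space of dimension $\lfloor(k-2)/6\rfloor$.
\end{enumerate}
\end{thm}

Let $\fg^\ell\subset\grt$ be the subspace of elements of depth at least $\ell$. By the antisymmetry in (i), every word of an element of $\fg^\ell$ also contains at least $\ell$ letters $x$.

\para{2.4}{Associators and the harmonic coproduct}
For an associator $\Phi$, put
\begin{equation}\label{eq:Gamma}
\Gamma=\exp\bigg(\sum_{n\ge2}\frac{(-1)^{n+1}}{n}(\Phi\,|\,e_0^{n-1}e_1)\,y^n\bigg),\qquad A=\Gamma^{-1}\Phi,\qquad X=Ae^xA^{-1},
\end{equation}
where the coefficients are taken in the letters $e_0,e_1$.

\begin{thm}\label{thm:EF}\leavevmode
\begin{enumerate}
\item {\rm(Furusho \cite{Fu})} The element $\pi(A)\in\widehat W$ is group-like.
\item {\rm(Enriquez--Furusho \cite{EF1,EF2})} The series
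\[
E(t)=1+\sum_{k\ge1}(X-1)^{k-1}X(1-e^{-y})\,t^k\in\widehat W[[t]]
\]
is group-like.
\end{enumerate}
\end{thm}

Part (i) says that associators satisfy the regularized double shuffle relations. Part (ii) says that an associator intertwines the Betti and de Rham harmonic coproducts. We have written it out on the Betti generators $(X_0-1)^{k-1}X_0(1-X_1)$.

The next statement is a case of Racinet's theorem \cite{Ra}. We deduce it from Theorem \ref{thm:EF} in order to fix the conventions.

\begin{cor}\label{cor:Racinet}
Let $\psi\in\fg^2$. Then $\partial_\psi$ restricts to a coderivation of $W$, and $\pi(\psi)$ is primitive.
\end{cor}

\begin{proof}
Put $\alpha_s=\exp(s\partial_\psi)$ and $g_s=\exp(sR_\psi)1$. From $R_\psi(vw)=\partial_\psi(v)w+vR_\psi(w)$ and $R_\psi(wx)=R_\psi(w)x$ we get
\[
\exp(sR_\psi)w=\alpha_s(w)g_s,\qquad\alpha_s(x)=g_sxg_s^{-1}.
\]
The associator $\alpha_s(\Phi)g_s$ has the same series $\Gamma$ as $\Phi$, because $\psi$ has depth at least two. Its other data are therefore $\alpha_s(A)g_s$, $\alpha_s(X)$ and $\alpha_s(E(t))$.

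The coefficient of $t^k$ in $E(t)$ is $y_k$ plus terms of higher degree, so these coefficients generate $\widehat W$ topologically. By Theorem \ref{thm:EF}(ii), $\alpha_s$ is thus a Hopf algebra automorphism of $\widehat W$. We have $\pi(\alpha_s(A)g_s)=\alpha_s(\pi A)\,\pi(g_s)$, so $\pi(g_s)$ is group-like by Theorem \ref{thm:EF}(i). In each degree everything is polynomial in $s$, and we differentiate at $s=0$.
\end{proof}

\section{Comparison of the two products}\label{sec:comp}

Fix an associator $\Phi$, keep the notation \eqref{eq:Gamma}, and put $Z=\bar\Phi^{-1}e^z\bar\Phi$. Define a continuous algebra endomorphism $\eta$ of $\widehat F$ by
\[
\eta(x)=X-1,\qquad\eta(y)=X(1-e^{-y})Z,\qquad\eta(z)=Z-1,
\]
and a linear map $c$ by $c(w)=\bar\Phi\,\eta(w)\,A$.

\begin{prop}\label{prop:comp}
The map $c$ induces a linear automorphism of $\widehat M$ with the following properties.
\begin{enumerate}
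\item The map $c-\mathrm{id}$ raises the degree. Neither $c$ nor $c^{-1}$ lowers the number of $z$'s.
\item We have $c\tau=\tau c$.
\item We have $\Delta c=(c\otimes c)\Delta_q$.
\end{enumerate}
\end{prop}

\begin{proof}
The series $X,A$ involve only $x,y$, and the series $Z,\bar\Phi$ involve only $y,z$. If $w$ is a word in $N$, then in $c(w)$ each maximal product of factors $X-1$, $X$, $A$ is either followed by $1-e^{-y}$ or stands at the end. Hence $c(w)\in\widehat N$. Moreover
\[
c(zw)=(e^z-1)c(w),\qquad c(wx)=c(w)(e^x-1),
\]
so $c$ descends to $\widehat M$.

(i) The map $\eta$ fixes the three letters up to higher degree, and $A,\bar\Phi$ have constant term $1$. So $c-\mathrm{id}$ raises the degree, and $c^{-1}=\sum_j(\mathrm{id}-c)^j$. Every word of $\eta(z)$ contains $z$, which gives the second assertion.

(ii) We have $\tau Z=\Gamma X\Gamma^{-1}$ and $\tau X=\Gamma Z\Gamma^{-1}$, and $\Gamma$ commutes with $y$. Evaluating on the three letters gives $\tau\eta\tau(w)=\Gamma\eta(w)\Gamma^{-1}$. Therefore
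\[
\tau c\tau(w)=\bar\Phi\Gamma^{-1}\cdot\Gamma\eta(w)\Gamma^{-1}\cdot\Phi=c(w).
\]

(iii) The series $\bar\Phi$ and $Z$ are exponentials of Lie series in the primitive elements $y,z$, so they are group-like. The map $\eta$ preserves $\widehat H$, and $\eta(U(t))=E(t)Z$ is group-like by Theorem \ref{thm:EF}(ii). Hence $\Delta\eta=(\eta\otimes\eta)\Delta_q$. For $w\in H$, we have $c(w)\equiv\bar\Phi\,\eta(w)\,\pi(A)$ modulo $\widehat Nx$, and the two outer factors are group-like.
\end{proof}

\section{Derivations vanishing on words with few zeros}\label{sec:der}

\noindent 4.1. {\bf Two commuting actions.}
For a Lie polynomial $\psi$ in $x,y$, put $L_\psi=\tau R_\psi\tau$. Explicitly,
\[
L_\psi(w)=\bar\partial_\psi w+\bar\psi w,
\]
where the derivation $\bar\partial_\psi$ kills $x,y$ and sends $z$ to $[z,\bar\psi]$. The operator $R_\psi$ preserves $N$ and satisfies $R_\psi(zw)=zR_\psi(w)$ and $R_\psi(wx)=R_\psi(w)x$. So $R_\psi$ acts on $M$, and so does $L_\psi$.

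\begin{prop}\label{prop:LR}
For $\psi,\varphi\in\fg^2$, the operators $L_\psi$ and $R_\varphi$ are commuting coderivations of $M$.
\end{prop}

\begin{proof}
We have $\bar\partial_\psi\varphi=0$ and $\partial_\varphi\bar\psi=0$, and both composites of $\bar\partial_\psi$ and $\partial_\varphi$ kill the three letters. Thus the two derivations commute, and $[L_\psi,R_\varphi]=0$.

The Lie polynomial $\bar\psi$ in $y,z$ is primitive. The derivation $\bar\partial_\psi$ kills each $y_k$ and sends $z$ to a primitive element. Hence $L_\psi$ is a coderivation.

For $w\in H$, we have $R_\varphi w\equiv\partial_\varphi w+w\,\pi(\varphi)$ modulo $Nx$. Since $\partial_\varphi z=0$, this is a coderivation by Corollary \ref{cor:Racinet}.
\end{proof}

\para{4.2}{An operator of degree two}
Consider the $\tau$-invariant elements
\[
\mu=zx+\tfrac12\big([y,z]+[x,y]\big)-\tfrac14y^2,\qquad
\nu=-xyz+\tfrac12\big(y[y,z]+[x,y]y\big)+\tfrac14y^3.
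\]

\begin{dfn}
For a word $w$ as in \eqref{eq:gaps}, let $\delta w$ be the sum of the $2d+1$ expressions obtained by replacing either one gap $z^mx^n$ by $z^m\mu x^n$, or one letter $y$ by $\nu$. Empty gaps are included.
\end{dfn}

\begin{prop}\label{prop:delta}
The operator $\delta$ induces a coderivation of $M$ which commutes with $\tau$.
\end{prop}

\begin{proof}
The replacements create no factor $xz$, and they keep an initial $z$ and a final $x$ in place. So $\delta$ acts on $M$. It commutes with $\tau$ because $\mu$ and $\nu$ are invariant.

Put $p=y_2-\frac12y^2$. The elements
\[
e=z-\tfrac12y,\qquad a=\tfrac12([y,z]+p),\qquad b=\tfrac12([y,z]-p)
\]
are primitive, and $\mu=ex+a$, $\nu=-xye+yb$. For $w\in H$ we therefore have $\delta w\equiv Dw+wa$ modulo $Nx$. Here $wa$ comes from the last gap, and $D$ is the derivation of $H$ with $Dz=0$ and
\[
Dy_k=\mu y_k+x^{k-1}\nu=[e,y_{k+1}]+ay_k+y_kb.
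\]
Since $[e,y]+a+b=0$, this can be written as
\[
DY(t)=t^{-1}[e,Y(t)]+aY(t)+Y(t)b.
\]
As $e,a,b$ are primitive, it follows that $\Delta DY=DY\otimes Y+Y\otimes DY$. Hence $D$ is a coderivation, and so is $\delta$.
\end{proof}

The operator $\delta$ does not lower the number of $y$'s. Let $\delta_0$ be the part which preserves it. It is obtained by taking $zx$ for $\mu$ and $-xyz$ for $\nu$. In $M$ we have $\delta_01=0$.

\para{4.3}{The double commutators}
Fix $\ell\ge2$. Let $(\psi_i)$ be a family of homogeneous elements of $\fg^\ell$ whose leading parts are linearly independent, and let $r_i$ be the depth of $\psi_i$. For an integer $k$, let $S_k$ be the space of symmetric rational matrices $T=(T_{ij})$ such that $T_{ij}=0$ unless $\deg\psi_i+\deg\psi_j=k-2$. For $T\in S_k$, define
\begin{equation}\label{eq:Theta}
\Theta_T=\sum_{i,j}T_{ij}\,[L_{\psi_i},[R_{\psi_j},\delta]].
\end{equation}

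\begin{prop}\label{prop:Theta}
The operator $\Theta_T$ is a coderivation of $M$ of degree $k$. It commutes with $\tau$ and raises the number of $z$'s by at least $\ell$.
\end{prop}

\begin{proof}
Commutators of coderivations are coderivations. By Propositions \ref{prop:LR} and \ref{prop:delta} and the Jacobi identity,
\[
\tau[L_\psi,[R_\varphi,\delta]]\tau=[R_\psi,[L_\varphi,\delta]]=[L_\varphi,[R_\psi,\delta]].
\]
Since $T$ is symmetric, $\Theta_T$ commutes with $\tau$. Finally, $R_{\psi_j}$ and $\delta$ do not lower the number of $z$'s, and every word of $\bar\psi_i$ contains at least $\ell$ of them.
\end{proof}

\para{4.4}{Non-vanishing}
Let $f$ be a linear combination of leading parts of elements of $\fg^2$. Each word of $\delta_0\pi(\bar f)$ contains exactly one $x$. Let $O(f)$ be the sum of the terms in which this $x$ has a $z$ somewhere on each side. Let $I(f)$ be the sum of the terms of $[f,x]$ which begin and end with $x$. Lemma \ref{lem:app} shows that the linear maps $O$ and $I$ are injective.

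\begin{thm}\label{thm:nonzero}
Let $T\in S_k$ be non-zero, and let $d$ be the least value of $r_i+r_j$ with $T_{ij}\ne0$. Then some word with exactly $d$ letters $y$ has a non-zero coefficient in $\Theta_T1$.
\end{thm}

\begin{proof}
Among the pairs with $T_{ij}\ne0$ and $r_i+r_j=d$, let $s$ be the largest value of $r_j$. Call a word with $d$ letters $y$ \emph{nested} if it has the form $\alpha v\beta$, where
\begin{itemize}
\item $\alpha$ and $\beta$ are words in $y,z$, each containing a $z$;
\item $v$ is a word in $x,y$ which begins and ends with $x$ and has $s$ letters $y$.
\end{itemize}
This factorization is unique. We compute the coefficients of the nested words.

Only pairs with $r_i+r_j=d$ contribute, and for these we may replace $\psi_i,\psi_j,\delta$ by $f=\psi_i^\flat$, $g=\psi_j^\flat$, $\delta_0$. Since $\delta_01=0$, such a pair contributes $T_{ij}$ times
\begin{equation}\label{eq:three}
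-L_f\delta_0R_g1+\delta_0R_gL_f1-R_g\delta_0L_f1.
\end{equation}
We examine the three terms, bearing in mind that $r_j\le s$.

In a word of $\delta_0R_g1$, the last of the $r_j$ letters $y$ comes after every $x$. So fewer than $s$ letters $y$ lie between the first and the last $x$. The operator $L_f$ can alter this segment only by expanding a $z$ inside it, and then the segment still contains a $z$. Thus the first term of \eqref{eq:three} has no nested words.

A word of $R_gL_f1=\pi(\bar fg)$ is a word in $y,z$ followed by a word $\gamma$ in $x,y$. Here $\gamma$ contains an $x$, has $r_j$ letters $y$, and ends with $y$. The only way for $\delta_0$ to put a $z$ after the last $x$ is to replace a letter $y$ of $\gamma$ by $-xyz$. Every $y$ between two $x$'s is then a letter of $\gamma$ other than its last, so there are fewer than $s$ of them. Thus the second term has no nested words either.

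In the third term, $R_g$ acts on words with a single $x$. Appending $g$ leaves no $z$ after the last $x$. Replacing $x$ by a word of $[g,x]$ gives the nested word $\alpha v\beta$ only if $r_j=s$ and the inserted word is $v$. Altogether,
\begin{equation}\label{eq:coeff}
(\Theta_T1\,|\,\alpha v\beta)=-\sum_{r_i=d-s,\ r_j=s}T_{ij}\,\big(O(\psi_i^\flat)\,|\,\alpha x\beta\big)\,\big(I(\psi_j^\flat)\,|\,v\big).
\end{equation}
The tensor $\sum T_{ij}\,\psi_i^\flat\otimes\psi_j^\flat$, taken over the same pairs, is non-zero. Since $O\otimes I$ is injective, one of the coefficients \eqref{eq:coeff} is non-zero.
\end{proof}

\para{4.5}{End of the proof of the main result}
We first pass from coderivations to derivations.

\begin{prop}\label{prop:der}
For $T\in S_k$ there is a derivation $\theta_T$ of $\cA$, linear in $T$, which vanishes on $\cA_{\ell-1}$ and sends each word $w$ of weight $k$ to the constant $(\Theta_T1\,|\,w)$.
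\end{prop}

\begin{proof}
For $\cA=\Gf$ take the transpose of $\Theta_T$, and for $\cA=\Zf$ take the transpose of $c^{-1}\Theta_Tc$. By Propositions \ref{prop:comp} and \ref{prop:Theta}, this is a derivation of $\fh$ for the relevant product, it commutes with $\tau$, and it kills the words with fewer than $\ell$ zeros. It therefore preserves the ideal generated by the elements $w-\tau w$, and the induced derivation of $\cA$ kills $\cA_{\ell-1}$.

Both operators raise the degree by at least $k$, and their part of degree $k$ is $\Theta_T$. This gives the value on words of weight $k$.
\end{proof}

The algebra $\cA$ is non-zero, since the coefficient of the empty word defines a homomorphism $\varepsilon:\cA\to\Q$. Put $m=\dim S_k$. By Theorem \ref{thm:nonzero}, the map $T\mapsto\Theta_T1$ is injective. Hence there are words $w_1,\dots,w_m$ of weight $k$ and derivations $\theta_1,\dots,\theta_m$ of $\cA$ with
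\begin{equation}\label{eq:dual}
\theta_i(\cA_{\ell-1})=0,\qquad\theta_i(w_i)=1,\qquad\theta_i(w_j)=0\quad(i\ne j).
\end{equation}
These words are algebraically independent over $\cA_{\ell-1}$. Indeed, $\theta_i$ acts on polynomial expressions in them as the $i$-th partial derivative. A non-zero relation of least degree would thus give one of lower degree.

\begin{proof}[Proof of the Main Theorem]
(iii) Take $\ell=n+2$, and let $(\psi_i)$ be a homogeneous basis of $\fg^\ell$ adapted to the depth filtration. The free Lie algebra on $\sigma_3,\sigma_5,\dots$ has dimension asymptotic to $\rho^k/k$ in degree $k$. Its brackets of length at least $\ell$ lie in $\fg^\ell$, and the number of shorter brackets is bounded by a polynomial in $k$. Fix $k_0$ with $\fg^\ell_{k_0}\ne0$, where the subscript is the degree. Then $\dim S_k\ge\dim\fg^\ell_{k-2-k_0}\ge C^k$ for large $k$.

(ii) Take $\ell=2$. By Theorem \ref{thm:grt}(iii), we can choose a family $(\psi_i)$ consisting of $\lfloor(a-2)/6\rfloor$ elements of depth two in each even degree $a$. By Theorem \ref{thm:nonzero}, $T$ is determined by the coefficients of the words of depth four in $\Theta_T1$. So the $w_j$ can be chosen of depth four. For even $k$, their number is
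\[
\dim S_k\sim\frac12\sum_{\substack{0<a<k\\a\text{ even}}}\frac a6\cdot\frac{k-a}6\sim\frac{k^3}{864}.
\]

(i) Take the single element $\psi=\{\sigma_3,\sigma_5\}$, with $k=18$ and $T=(1)$. Encode $x^{n_0}yx^{n_1}yx^{n_2}$ by $t_0^{n_0}t_1^{n_1}t_2^{n_2}$. By \eqref{eq:R}, the leading part $\psi^\flat$ is encoded by
\[
h=(P-Q)(Q-R)(R-P),
\]
where $P=(t_0-t_1)^2$, $Q=(t_1-t_2)^2$ and $R=(t_2-t_0)^2$. This polynomial is antisymmetric in its three variables, and
\[
h(s,0,t)=h(t,s,0)=2s^5t-5s^4t^2+5s^2t^4-2st^5.
\]
The coefficient of $yz^6xyz$ in $O(\psi^\flat)$ is that of $s^6t$ in $(s-t)h(t,s,0)$, which is $2$. The coefficient of $x^6y^2x$ in $I(\psi^\flat)$ is that of $s^6t$ in $(t-s)h(s,0,t)$, which is $-2$. By \eqref{eq:coeff} and Proposition \ref{prop:der}, the derivation $\theta_T$ vanishes on $\cA_0$ and sends
\[
yz^6\cdot x^6y^2x\cdot yz=u_1u_0^6u_7u_1u_2u_0
\]
to $4$. So this word is transcendental over $\cA_0$.
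\end{proof}

\para{4.6}{The ideal of relations}
The theorem of Hirose, Maesaka and Watanabe \cite{HMW} states that for every $w\in\fh$ there is a $\Q$-linear combination $w'$ of words without zeros such that $\zeta_q(w)=\zeta_q(w')$. We use it only in the following corollary.

\begin{cor}\label{cor:ideal}
The kernel $K$ of $\zeta_q:\Zf\to\Q[[q]]$ is not a finitely generated ideal.
\end{cor}

\begin{proof}
Setting $q=0$ shows that $K$ lies in $\mathfrak m=\ker\varepsilon$. Take $w_j$ and $\theta_i$ as in \eqref{eq:dual}. The linear forms $\varepsilon\theta_i$ vanish on $\mathfrak mK$, and they are dual to the elements $w_j-w_j'$ of $K$. Hence $\dim_\Q K/\mathfrak mK\ge m$. Since $m$ can be arbitrarily large, $K$ is not finitely generated.
\end{proof}

\section{Outlook}

The first non-zero element of $\fg^2$ has degree $8$, so the operators \eqref{eq:Theta} give nothing below weight $18$ or depth four. We do not know whether the conjecture already fails in a smaller weight. We also do not know whether the dimensions of $\Gf$ and of its subalgebra $\Gf_0$ have different exponential growth rates.

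All the derivations constructed here vanish on $\cA_0$. They therefore leave open the possibility that the stuffle product and duality imply every relation among multiple $q$-zeta values without zeros.

\appendix
\section{A lemma on leading parts}

We prove the injectivity used in Theorem \ref{thm:nonzero}. The dihedral symmetry in the proof is well known \cite{Go,IKZ}. Combining it with an adjacent transposition to force full symmetry is close to an argument of Yasuda \cite{Ya}.

\begin{lem}\label{lem:app}
The maps $O$ and $I$ are injective on the span of the leading parts of the elements of $\fg^2$.
\end{lem}

\begin{proof}
Both maps are homogeneous for the degree and for the number of $y$'s. So it suffices to show that $O(f)$ and $I(f)$ are non-zero when $f=\psi^\flat$, with $\psi\in\fg^2$ homogeneous of depth $r$. Put
\[
h(t_0,\dots,t_r)=\sum(f\,|\,x^{n_0}yx^{n_1}\cdots yx^{n_r})\,t_0^{n_0}\cdots t_r^{n_r}\ne0.
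\]
As $f$ is a polynomial in the elements $\ad(x)^ny$, the polynomial $h$ is invariant under simultaneous translation of its variables.

We claim that $h$ is not symmetric in any two cyclically adjacent variables. Since $f$ is a homogeneous Lie polynomial, reversing $t_0,\dots,t_r$ changes $h$ only by a sign. By Corollary \ref{cor:Racinet}, $\pi(\psi)$ is primitive. Taking the terms with $r$ letters $y$, we see that $\pi(f)$ is a Lie polynomial of length $r$ in the $y_k$. It is encoded by $h(t_0,\dots,t_{r-1},0)$. By translation invariance, reversing $t_0,\dots,t_{r-1}$ therefore also changes $h$ only by a sign. The composite of the two reversals is a cyclic shift.

Suppose that one cyclically adjacent transposition fixes $h$. Then so do its conjugates by the cyclic shift, and $h$ is symmetric. A Lie polynomial of length $r\ge2$ becomes zero when its letters commute, so it vanishes if its coefficients are symmetric. This gives $\pi(f)=0$, and $h=0$ by translation invariance. The claim follows.

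Next, let $g$ be a polynomial in $s,t$ and other variables, such that no monomial of $(s-t)g$ is divisible by $st$. Then $(s-t)g=g_1(s)+g_2(t)$, and putting $s=t$ gives $g_2=-g_1$. Hence $g$ is symmetric in $s,t$.

The element $[f,x]$ is encoded by $(t_r-t_0)h$. If $I(f)=0$, then $h$ is symmetric in $t_0,t_r$, contrary to the claim.

The words of $\delta_0\pi(\bar f)$ whose $x$ lies in the gap $g_1$ are encoded, through the exponents of $z$ in $g_1,\dots,g_r$, by
\[
(t_1-t_2)\,h(t_r,\dots,t_1,0)=\pm(t_1-t_2)\,h(0,t_1,\dots,t_r).
\]
If $O(f)=0$, no monomial of this polynomial is divisible by $t_1t_2$. Then $h(0,t_1,\dots,t_r)$ is symmetric in $t_1,t_2$. By translation invariance so is $h$, again contrary to the claim.
\end{proof}

\end{document}
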